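\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short existence proof for circle patterns with obtuse exterior intersection angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhou extended the existence part of Thurston's Circle Pattern Theorem to obtuse exterior intersection angles on closed surfaces of genus greater than one. We give a short proof of his theorem. The radii are obtained as a Brouwer fixed point of an explicit map of a cube, and the three-circle configurations come from the triangle inequality in the hyperbolic plane. No derivative is taken, and no earlier theorem on circle patterns is used.
\end{abstract}

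\section{Introduction}

Circle patterns entered the theory of hyperbolic $3$-manifolds through Thurston's notes \cite{Thurston}. Since Rodin-Sullivan \cite{Rodin-Sullivan} proved that circle packings approximate the Riemann mapping, they have also served as a discrete model of conformal geometry. An account of the subject is given in \cite{Stephenson}.

Fix a triangulation $\mathcal T$ of an oriented closed surface $S$, and write $V$ and $E$ for its vertex set and edge set. Given a metric $\mu$ of constant curvature on $S$, a family of circles $\mathcal P=\{C_v:v\in V\}$ is a \emph{$\mathcal T$-type circle pattern} if $\mathcal T$ is isotopic to a geodesic triangulation of $(S,\mu)$ in which each vertex $v$ is the center of $C_v$. The pattern has \emph{exterior intersection angle} $\Theta(e)\in[0,\pi)$ along an edge $e$ if, in the universal cover, the circles centered at the two ends of a lift of $e$ meet, and their radii to a common point make the angle $\pi-\Theta(e)$. Thus $\Theta(e)=0$ means external tangency.

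Which functions $\Theta:E\to[0,\pi)$ arise in this way? For non-obtuse angles there is Thurston's Circle Pattern Theorem \cite[Chap. 13]{Thurston}, which we quote only for comparison.

\begin{theorem}[Thurston]\label{T-1-1}
Let $S$ have genus $g>0$ and let $\Theta:E\to[0,\pi/2]$. Assume that
\begin{itemize}
\item[$(i)$] every null-homotopic closed path of three edges with total angle at least $\pi$ bounds a triangle of $\mathcal T$;
\item[$(ii)$] every null-homotopic closed path of four edges with total angle $2\pi$ bounds a union of two adjacent triangles.
\end{itemize}
Then $\Theta$ is realized by a $\mathcal T$-type circle pattern for some metric on $S$, which is flat if $g=1$ and hyperbolic if $g>1$. The realization is unique up to similarity in the first case and up to isometry in the second.
\end{theorem}

Other treatments of non-obtuse or tangent patterns are due to Marden-Rodin \cite{Marden-Rodin}, Beardon-Stephenson \cite{Beardon-Stephenson}, Colin de Verdi\`ere \cite{Colin} and Chow-Luo \cite{Chow-Luo}. They rest on the monotone dependence of the angles at the centers on the radii. For obtuse intersection angles this monotonicity can fail \cite[Remark 4.2]{Zhou}. Zhou \cite{Zhou} nevertheless proved an existence theorem by topological degree theory, and Jiang-Luo-Zhou \cite{Jiang-Luo-Zhou} used degree theory for surfaces of finite topological type. The Ricci flow approach of Ge-Hua-Zhou \cite{Ge-Hua-Zhou} needs a stronger hypothesis, under which monotonicity is restored.

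We recall the terminology of \cite{Zhou}. A closed curve $\gamma$ in $S$, possibly not simple, is \emph{pseudo-Jordan} if it is the boundary of a simply connected component $\Omega$ of $S\setminus\gamma$. It is \emph{non-vacant} if some such $\Omega$ contains a vertex of $\mathcal T$. The edges of a closed curve are listed as often as the curve traverses them. The purpose of this paper is to give a short proof of the main theorem of \cite{Zhou}.

\begin{theorem}[Zhou]\label{T-1-2}
Let $S$ have genus $g>1$ and let $\Theta:E\to[0,\pi)$. Assume the following.
\begin{itemize}
\item[\emph{\textbf{(C1)}}] For each triangle of $\mathcal T$, with sides $e_1,e_2,e_3$, either $\sum_{i=1}^3\Theta(e_i)\leq\pi$, or $\Theta(e_i)+\Theta(e_j)<\pi+\Theta(e_k)$ whenever $\{i,j,k\}=\{1,2,3\}$.
\item[\emph{\textbf{(C2)}}] For each non-vacant pseudo-Jordan curve made of edges $e_1,\dots,e_s$, one has $\sum_{i=1}^s\Theta(e_i)<(s-2)\pi$.
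\end{itemize}
Then, for some hyperbolic metric $\mu$ on $S$, there is a $\mathcal T$-type circle pattern on $(S,\mu)$ with exterior intersection angle $\Theta(e)$ along every edge $e$.
\end{theorem}

The rigidity and finiteness theorems of \cite{Zhou} are separate statements and are not treated here.

\begin{remark}\label{R-1-3}
The proof differs from that of \cite{Zhou} in two places.

First, Zhou deforms $\Theta$ to $0$, proves estimates that are uniform along the deformation, and computes a degree at $\Theta=0$. That computation needs both existence and uniqueness in Theorem \ref{T-1-1}, as well as the signs of the derivatives of the angles. We replace all of this by one application of Brouwer's theorem to the map
\[
r(v)\ \longmapsto\ \max\Big\{\varepsilon,\ \frac{\sigma_v(r)}{2\pi}\,r(v)\Big\},
\]
where $r(v)$ is the radius and $\sigma_v(r)$ is the cone angle at $v$.

Second, three-circle configurations are constructed in \cite{Zhou} from a polynomial inequality, proved in two cases with the help of spherical trigonometry. We observe that \textbf{(C1)} amounts to triangle inequalities for the supplementary angles $\pi-\Theta$. The configuration then exists by a few lines of plane geometry.
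\end{remark}

\begin{remark}\label{R-1-4}
Several ingredients are borrowed. The cone metrics of Section \ref{S-3}, and the idea of excluding vanishing radii by an Euler characteristic count, are Thurston's \cite{Thurston}. Lemmas \ref{L-2-2} and \ref{L-2-3} are forms of \cite[Lemma 2.8]{Zhou}, and Lemma \ref{L-3-2} is a one-sided form of \cite[Lemma 3.1, Proposition 3.2]{Zhou}. We prove all three in full. The argument for Lemma \ref{L-2-1} adapts the proof that Berestovskii's cone over a metric space is a metric space \cite[Chap. I.5]{Bridson-Haefliger}; a related gluing, for angle sum $\pi$ on the sphere, appears in \cite[Lemma 2.3]{Zhou2}. Brouwer's theorem was applied, in other ways, to tangent packings by Schramm \cite{Schramm} and in \cite[Chap. 8]{Pach-Agarwal}. Adjusting each radius according to its cone angle goes back to Thurston's algorithm \cite[Appendix 2]{Rodin-Sullivan}.
\end{remark}

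Section \ref{S-2} deals with a single triangle, and Section \ref{S-3} proves Theorem \ref{T-1-2}. The appendix states the two classical topological results that we use. Loops and multiple edges are allowed in $\mathcal T$. We write $\mathbb R_+=(0,\infty)$, and $\chi$ stands for the Euler characteristic.

\section{Preliminaries}\label{S-2}

\subsection{Three-circle configurations}
Let two segments of lengths $a,b\geq0$ issue from a point of the hyperbolic plane at an angle $\varphi\in[0,\pi]$. The distance $D(a,b,\varphi)$ between their other ends is given by the cosine law
\[
\cosh D(a,b,\varphi)\,=\,\sin^2\frac{\varphi}{2}\,\cosh(a+b)+\cos^2\frac{\varphi}{2}\,\cosh(a-b).
\]
Hence $D$ is continuous, it is strictly increasing in $\varphi$ when $a,b>0$, and
\begin{equation}\label{Eq-1}
\sin^2\frac{\varphi}{2}\,\cosh a\cosh b\ \leq\ \cosh D(a,b,\varphi)\ \leq\ 2\cosh a\cosh b.
\end{equation}
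Two circles of radii $a,b>0$ have exterior intersection angle $\Theta$ exactly when their centers are at distance $D(a,b,\pi-\Theta)$.

For the rest of this section fix $\Theta_i,\Theta_j,\Theta_k\in[0,\pi)$ satisfying the alternative in \textbf{(C1)}, and put $\varphi_m=\pi-\Theta_m\in(0,\pi]$ for $m=i,j,k$. Given radii $r_i,r_j,r_k>0$, define
\[
l_i=D(r_j,r_k,\varphi_i),\qquad l_j=D(r_k,r_i,\varphi_j),\qquad l_k=D(r_i,r_j,\varphi_k).
\]

\begin{lemma}\label{L-2-1}
The numbers $l_i,l_j,l_k$ are the side lengths of a non-degenerate hyperbolic triangle.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove $l_k<l_i+l_j$. The first alternative in \textbf{(C1)} gives $\varphi_k\leq\pi\leq\varphi_i+\varphi_j$, and the second gives $\varphi_k<\varphi_i+\varphi_j$. So the ratio $t=\varphi_k/(\varphi_i+\varphi_j)$ lies in $(0,1]$, and $t=1$ forces $\varphi_k=\pi$.

From a point $O$ draw segments $OP_i,OP_k,OP_j$ of lengths $r_i,r_k,r_j$, in this rotational order, with $\angle P_iOP_k=t\varphi_j$ and $\angle P_kOP_j=t\varphi_i$. Then $\angle P_iOP_j=\varphi_k$, and therefore
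\[
l_k\,=\,|P_iP_j|\ \leq\ |P_iP_k|+|P_kP_j|\ \leq\ l_j+l_i,
\]
the last step by the monotonicity of $D$ in the angle. If $t<1$, the second inequality is strict. If $t=1$, then $O$ lies on the segment $P_iP_j$ and $0<\varphi_j<\pi$. In that case $P_k$ is off the line $P_iP_j$, so the first inequality is strict.
\end{proof}

\subsection{Large and small radii}
Let $\vartheta_i,\vartheta_j,\vartheta_k$ be the angles of this triangle opposite to $l_i,l_j,l_k$. They depend continuously on the radii, and $l_i=D(l_j,l_k,\vartheta_i)$, and so on.

\begin{lemma}\label{L-2-2}
The product $r_i\vartheta_i$ is bounded as $(r_i,r_j,r_k)$ ranges over $\mathbb R_+^3$.
\end{lemma}

\begin{proof}
Put $\delta=\min_m\sin^2(\varphi_m/2)>0$. Applying (\ref{Eq-1}) first to the triangle and then to the definition of each side, we get
\[
\sin^2\frac{\vartheta_i}{2}\ \leq\ \frac{\cosh l_i}{\cosh l_j\cosh l_k}\ \leq\ \frac{2}{\delta^2\cosh^2r_i}.
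\]
Since $\vartheta_i\leq\pi\sin(\vartheta_i/2)$ and $r_i\leq\cosh r_i$, it follows that $r_i\vartheta_i\leq\sqrt2\,\pi/\delta$.
\end{proof}

\begin{lemma}\label{L-2-3}
Suppose that $(r_i,r_j,r_k)\to(a,b,c)\in[0,\infty)^3$, and call a corner small if its radius tends to $0$. If $i$ is the only small corner, then $\vartheta_i\to\pi-\Theta_i$. If two or three corners are small, the sum of the angles at the small corners tends to $\pi$.
\end{lemma}

\begin{proof}
Let $a=0$ and $b,c>0$. Then $l_k\to b$, $l_j\to c$ and $l_i\to D(b,c,\varphi_i)$. Every limit point $\theta$ of $\vartheta_i$ therefore satisfies $D(b,c,\theta)=D(b,c,\varphi_i)$, so $\theta=\varphi_i$.

Now let $a=b=0$. Then $l_k\to0$ and $l_i,l_j\to c$. The triangle lies within distance $l_k$ of its side of length $l_i$, so its area $\pi-\vartheta_i-\vartheta_j-\vartheta_k$ tends to $0$. This settles the case $c=0$. If $c>0$, every limit point $\theta$ of $\vartheta_k$ satisfies $D(c,c,\theta)=0$, so $\vartheta_k\to0$ and $\vartheta_i+\vartheta_j\to\pi$.
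\end{proof}

\section{Existence}\label{S-3}
Let $S$, $\mathcal T$ and $\Theta$ be as in Theorem \ref{T-1-2}. We first find radii whose cone angles are at most $2\pi$, and equal to $2\pi$ unless the radius sits at a prescribed lower cutoff. We then show that a small enough cutoff is never reached.

\subsection{Thurston's construction}
Given $r\in\mathbb R_+^V$, assign the length $D\big(r(u),r(w),\pi-\Theta(e)\big)$ to each edge $e$ with ends $u,w$. By \textbf{(C1)} and Lemma \ref{L-2-1}, these lengths make every triangle of $\mathcal T$ a hyperbolic triangle. The triangles fit together into a hyperbolic metric $\mu(r)$ on $S$ with possible cone points at the vertices. The cone angle $\sigma_v(r)$ is the sum of the angles of all corners at $v$, and it is continuous in $r$.

Suppose that $\sigma_v(r)=2\pi$ for every $v$. Then $\mu(r)$ has no singularities and $\mathcal T$ is geodesic. By the choice of the edge lengths, the circles with centers $v$ and radii $r(v)$ have exterior intersection angles $\Theta$. It therefore suffices to find such an $r$.

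\subsection{A fixed point}
By Lemma \ref{L-2-2}, summed over the finitely many corners, there is a constant $R>0$ such that
\begin{equation}\label{Eq-2}
r(v)\,\sigma_v(r)\ \leq\ 2\pi R\qquad\text{for all } r\in\mathbb R_+^V \text{ and } v\in V.
\end{equation}

\begin{lemma}\label{L-3-1}
For every $\varepsilon\in(0,R)$ there is $r\in[\varepsilon,R]^V$ such that $\sigma_v(r)\leq2\pi$ for all $v$, with equality whenever $r(v)>\varepsilon$.
\end{lemma}

\begin{proof}
Define
\[
\Psi(r)(v)\,=\,\max\Big\{\varepsilon,\ \frac{\sigma_v(r)}{2\pi}\,r(v)\Big\}.
\]
The map $\Psi$ is continuous, and by (\ref{Eq-2}) it sends the cube $[\varepsilon,R]^V$ into itself. By Brouwer's theorem (Theorem \ref{T-4-1}) it has a fixed point $r$. At this point $r(v)\geq r(v)\sigma_v(r)/2\pi$, with equality whenever $r(v)>\varepsilon$.
\end{proof}

\begin{lemma}\label{L-3-2}
There is $\varepsilon\in(0,R)$ with the following property: if $r\in(0,R]^V$ and $\sigma_v(r)\leq2\pi$ for all $v$, then $r(v)>\varepsilon$ for all $v$.
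\end{lemma}

\begin{proof}
Otherwise there is a sequence $r_n\in(0,R]^V$, with all cone angles at most $2\pi$, which converges to a point of $[0,R]^V$ having a zero coordinate. Call a vertex $v$, and every corner at $v$, \emph{small} if $r_n(v)\to0$.

Cut $S$ open along all edges that have no small endpoint. Among the resulting compact connected triangulated surfaces, choose one, $\Sigma$, that contains a small vertex. Let $\Sigma$ have $f$ triangles, $m$ interior vertices and boundary edges $e_1,\dots,e_s$. Here an edge of $\mathcal T$ is listed twice if both of its copies lie in $\Sigma$. Since $\Sigma$ has $m+s$ vertices and $(3f+s)/2$ edges,
\begin{equation}\label{Eq-3}
2\chi(\Sigma)\,=\,2m-(f-s).
\end{equation}

A triangle with no small corner is cut out along all three sides, so it does not belong to $\Sigma$. A triangle with one small corner has exactly one boundary side, namely the opposite one. A triangle with two or three small corners has none. Thus $\Sigma$ consists of $s$ triangles with one small corner, opposite to $e_1,\dots,e_s$, and $f-s$ triangles with at least two.

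No cut passes through a small vertex, so the small vertices of $\Sigma$ are interior. For each $r_n$, the angles at the small corners of $\Sigma$ therefore add up to at most $2\pi m$. Passing to the limit with Lemma \ref{L-2-3} gives
\[
\sum\nolimits_{i=1}^s\big(\pi-\Theta(e_i)\big)+\pi(f-s)\ \leq\ 2\pi m.
\]
By (\ref{Eq-3}), this says that
\begin{equation}\label{Eq-4}
\sum\nolimits_{i=1}^s\big(\pi-\Theta(e_i)\big)\ \leq\ 2\pi\chi(\Sigma).
\end{equation}

If $s=0$, then $\Sigma=S$, and (\ref{Eq-4}) contradicts $\chi(S)=2-2g<0$. If $s>0$, the left side of (\ref{Eq-4}) is positive, so $\Sigma$ is a disk and $\chi(\Sigma)=1$ (Theorem \ref{T-4-2}). Its boundary circle traces a closed curve $\gamma$ in $S$ along the edges $e_1,\dots,e_s$. The interior of $\Sigma$ is a simply connected component of $S\setminus\gamma$ which has boundary $\gamma$ and contains a vertex. Hence $\gamma$ is a non-vacant pseudo-Jordan curve. But (\ref{Eq-4}) now reads $\sum_{i=1}^s\Theta(e_i)\geq(s-2)\pi$, contrary to \textbf{(C2)}.
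\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T-1-2}}]
Take $\varepsilon$ from Lemma \ref{L-3-2}, and for this $\varepsilon$ take $r$ from Lemma \ref{L-3-1}. All cone angles of $r$ are at most $2\pi$, so Lemma \ref{L-3-2} gives $r(v)>\varepsilon$ for every $v$. By Lemma \ref{L-3-1}, all cone angles are then equal to $2\pi$, and Thurston's construction yields the required metric and pattern.
\end{proof}

\section{Appendix}\label{S-4}
Besides elementary hyperbolic geometry, the proof uses the following two classical facts. See \cite[\S 2]{Milnor} for the first and \cite[Chap. 1]{Massey} for the second.

\begin{theorem}[Brouwer]\label{T-4-1}
Every continuous map of a closed cube in $\mathbb R^n$ into itself has a fixed point.
\end{theorem}

\begin{theorem}\label{T-4-2}
A compact connected surface with non-empty boundary and positive Euler characteristic is homeomorphic to a closed disk.
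\end{theorem}

\end{document}
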